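# A short proof of Wasserstein ergodicity for Markov-switching diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shao's theorem on the exponential ergodicity of regime-switching diffusions in Wasserstein distance, including its explicit constants. Earlier proofs couple two processes started in different regimes and control them up to the time the regimes meet. We instead reset the continuous coordinate to the origin at a fixed time. The resulting inequality gives both the invariant measure and the rate, in a stronger distance. Iterating it shows that Shao's moment assumption is redundant and gives the optimal rate.

## 1. Introduction

### Setting

Let $\Lambda$ be an irreducible Markov chain with bounded jump rates on a finite or countable set $S$. Write $Q=(q_{ij})$ for its generator and $p_t=e^{tQ}$. Let $X$ solve
$$dX_t=b(X_t,\Lambda_t)\,dt+\sigma(X_t,\Lambda_t)\,dB_t$$
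in $\mathbb R^n$, where $B$ is a Brownian motion independent of $\Lambda$. The coefficients are Lipschitz and of linear growth in $x$, uniformly in the regime. Let $P_t$ be the semigroup of $(X,\Lambda)$ on $E=\mathbb R^n\times S$.

Let $\rho$ be continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $\rho(0)=0$, $\rho'>0$, $\rho''\le0$ and $\rho(\infty)=\infty$. Put
$$d\big((x,i),(y,j)\big)=\mathbf 1_{i\ne j}+\rho(|x-y|),\qquad \tilde\rho=\sqrt d,\qquad V(x,i)=\rho(|x|).$$
Then $(E,d)$ is a complete separable metric space. Let $W_d$ and $W_{\tilde\rho}$ be the optimal transport costs for $d$ and $\tilde\rho$. Jensen's inequality gives $W_{\tilde\rho}\le\sqrt{W_d}$.

A *coupling operator* in regime $i$ is a diffusion operator on $\mathbb R^{2n}$ with drift $(b(x,i),b(y,i))$ and a nonnegative definite diffusion matrix whose diagonal blocks are $\sigma\sigma^*(x,i)$ and $\sigma\sigma^*(y,i)$. Shao's assumptions are:

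**(A1)** For each $i$ there are a coupling operator $\tilde L^{(i)}$ and $\beta_i\in\mathbb R$ such that $\tilde L^{(i)}\rho(|x-y|)\le\beta_i\,\rho(|x-y|)$ for $x\ne y$.

**(A2)** There are $C_1,\gamma>0$ such that $P_tV\le C_1(1+e^{-\gamma t}V)$ for $t>0$.

**Shao's theorem** [S, Theorem 3.1]. *Let $S$ be finite and assume (A1) and (A2). Suppose that $\xi$ has positive entries and $\lambda=(Q+\operatorname{diag}\beta)\xi$ has negative entries. Let $\theta>0$ be such that the meeting time $\tau$ of two independent copies of $\Lambda$ satisfies*
$$\mathbb P_{i,j}(\tau>t)\le e^{-\theta t}\qquad(i,j\in S,\ t>0).\tag{1}$$
*Put $\alpha=-\lambda_{\max}/\xi_{\max}$, $C_2=\xi_{\max}/\xi_{\min}$ and $\tilde C=\max\{C_1,C_2,1\}$. Then there is a probability measure $\nu$ on $E$ such that*
$$W_{\tilde\rho}(\delta_{(x,i)}P_t,\nu)\le2\tilde C\big(\sqrt{3+\rho(|x|)}+\tilde C\big)\,e^{-\min\{\alpha,\theta\}t/4}.\tag{2}$$

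### Known proofs

The simplest proof I know follows a coupling scheme used by Bardet, Guérin and Malrieu [BGM] for Ornstein–Uhlenbeck processes. It was then used by Benaïm, Le Borgne, Malrieu and Zitt [BLMZ] for switched flows, by Cloez and Hairer [CH, Theorem 1.4] for general dynamics with a bounded cost, and by Shao for (2). It has five parts:

1. Prove contraction for two copies started in the same regime.
2. Construct a coupling $(X,\Lambda,Y,\Lambda')$ from different regimes, which changes its dynamics at $\tau$.
3. Control the event that $\tau$ is large by Cauchy–Schwarz or Hölder.
4. On the complementary event, apply the strong Markov property and bound a moment of $X_\tau-Y_\tau$.
5. Construct $\nu$ by a further argument: compactness in [S], a Cauchy sequence and a time average in [CH].

Part 3 is the reason for the square root in $\tilde\rho$. Part 4 needs care, because (A2) concerns deterministic times and $\tau$ is not independent of $X$.

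Recent work on path-dependent equations [LS, ZX] also proceeds by coupling. Results for state-dependent rates use the weak Harris theorem [CH, Theorem 1.5] or additional generator inequalities for unequal regimes [ZZ].

### What is new

We keep part 1, which is one application of Itô's formula and is proved below. We replace parts 2–5 by the single inequality (5), used twice. No processes in different regimes are coupled, and no moment at a random time or compactness argument is needed.

Write $\operatorname{osc}g=\sup g-\inf g$. We state the hypotheses on $\xi$ and $\Lambda$ in a form that also covers countable $S$.

**(C)** There are $\alpha>0$ and $\xi:S\to[1,C_2]$ such that $Q\xi(i)+\beta_i\xi_i\le-\alpha\xi_i$ for all $i$.

**(M)** $\Lambda$ has an invariant law $\pi$, and there are $K,\theta>0$ such that $\operatorname{osc}(p_tg)\le Ke^{-\theta t}\operatorname{osc}g$ for all bounded $g$ and all $t\ge0$.

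**Theorem 1.** *Assume (A1), (A2), (C) and (M). Then $P_t$ has a unique invariant probability measure $\nu$, and for all $s,t>0$,*
$$W_d(\delta_{(x,i)}P_{s+t},\nu)\le C_1C_2\big(2+\rho(|x|)\big)e^{-\alpha t}+K(1+2C_1)e^{-\theta s}.\tag{3}$$

Section 2 proves Theorem 1 and deduces (2). The later sections are complements. Section 3 removes (A2) and finds the optimal rate, and Section 4 recovers Shao's other ergodicity criteria.

Replacing an observable by one that is constant on contracting fibres is a familiar device for deterministic skew products; see, for example, [AGP, K]. I have not seen it applied to this theorem.

## 2. The proof

Let $\mathcal F$ be the set of bounded functions on $E$ that are $1$-Lipschitz for $d$. We use two textbook facts about probability measures with $\mu V<\infty$ [V, Chapter 6]:

- $W_d(\mu,\mu')=\sup_{f\in\mathcal F}|\mu f-\mu'f|$.
- $W_d$ is a complete metric on these measures, and convergence in $W_d$ implies weak convergence.

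### Proof of Theorem 1

Fix $f\in\mathcal F$. All estimates are uniform in $f$.

**Step 1: contraction within a regime.** Take a single chain $\Lambda$ started at $i$. Let $(X,Y)$ start at $(x,y)$, follow $\tilde L^{(\Lambda_t)}$ until $X$ and $Y$ meet, and move together afterwards. (The existence of this process is a standing convention in [S]. The appendix shows that the convention can be dropped.) For $x\neq y$, (A1) and (C) give
$$(\tilde L^{(i)}+Q)\big[\xi_i\,\rho(|x-y|)\big]\le-\alpha\,\xi_i\,\rho(|x-y|).$$
By Itô's formula, $Z_t=e^{\alpha t}\xi_{\Lambda_t}\rho(|X_t-Y_t|)$, stopped when $|X-Y|\le1/k$, is a nonnegative local supermartingale. Since $Z$ vanishes once $X$ and $Y$ have met, Fatou's lemma as $k\to\infty$ gives $\mathbb EZ_t\le Z_0$. Hence
$$|P_tf(x,i)-P_tf(y,i)|\le\mathbb E\rho(|X_t-Y_t|)\le C_2e^{-\alpha t}\rho(|x-y|).\tag{4}$$

**Step 2: reset to the origin.** Put $g_t(i)=P_tf(0,i)$. Since $\Lambda$ is a Markov chain on its own,
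$$P_{s+t}f(x,i)-p_sg_t(i)=\mathbb E_{x,i}\big[P_tf(X_s,\Lambda_s)-P_tf(0,\Lambda_s)\big].$$
By (4), for all $s,t\ge0$,
$$\boxed{\ |P_{s+t}f(x,i)-p_sg_t(i)|\le C_2e^{-\alpha t}\,P_sV(x,i).\ }\tag{5}$$

**Step 3: the invariant measure.** Let $\mu_t=(\delta_0\otimes\pi)P_t$, so that $\mu_tf=\pi g_t$ and $\mu_tV\le C_1$. Put $x=0$ in (5) and average over $i$ with respect to $\pi$. Since $\pi p_s=\pi$,
$$|\mu_{s+t}f-\mu_tf|\le C_1C_2e^{-\alpha t}.$$
So $(\mu_t)$ is Cauchy for $W_d$, and its limit $\nu$ satisfies
$$|\pi g_t-\nu f|\le C_1C_2e^{-\alpha t}.\tag{6}$$
By (4), $P_sf$ is bounded and continuous. Therefore $\nu P_sf=\lim_t\mu_{t+s}f=\nu f$, and $\nu$ is invariant.

**Step 4: the rate.** We have $f(z)-f(z')\le1+V(z)+V(z')$, so (A2) gives $\operatorname{osc}g_t\le1+2C_1$. Since $\pi g_t$ is an average of $p_sg_t$, (M) gives
$$|p_sg_t(i)-\pi g_t|\le K(1+2C_1)e^{-\theta s}.\tag{7}$$
Add (5), (6) and (7), use $P_sV\le C_1(1+V)$, and take the supremum over $f$. This is (3).

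In particular $P_tf\to\nu f$ pointwise and boundedly. Integrating against any invariant probability measure shows that it equals $\nu$. ∎

### Proof of Shao's theorem

Rescale $\xi$ so that $\xi_{\min}=1$, which changes neither $\alpha$ nor $C_2$. Then (C) holds, because $\lambda_i\le-\alpha\xi_{\max}\le-\alpha\xi_i$. By (1) and the coupling inequality $|p_tg(i)-p_tg(j)|\le\mathbb P_{i,j}(\tau>t)\operatorname{osc}g$, (M) holds with $K=1$.

Apply (3) with both times equal to $t/2$ and take square roots. Whenever $K\le2$, this gives
$$W_{\tilde\rho}(\delta_{(x,i)}P_t,\nu)\le\tilde C\sqrt{8+\rho(|x|)}\;e^{-\min\{\alpha,\theta\}t/4}.$$
Since $\sqrt{8+u}\le2\sqrt{3+u}$ for $u\ge0$, (2) follows. ∎

**Remark on $\theta$.** In [S], a constant $\theta$ satisfying (1) is said to exist for every finite irreducible chain. In general (1) needs a prefactor: if $q_{ij}=q_{ji}=0$ for some $i\ne j$, then $\mathbb P_{i,j}(\tau\le t)=O(t^2)$.

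The proof above covers these chains too. Choose $T>0$ such that
$$\operatorname{osc}(p_Tg)\le\tfrac12\operatorname{osc}g\quad\text{for all bounded }g.\tag{8}$$
This is possible because $S$ is finite and $p_t(i,\cdot)\to\pi$. Iterating (8) gives (M) with $K=2$ and $\theta=(\log2)/T$. So (2) holds for every finite irreducible chain, with this $\theta$ and the same prefactor.

## 3. The optimal rate, without (A2)

Put $r(t)=e^{-\min\{\alpha,\theta\}t}$ if $\alpha\ne\theta$, and $r(t)=(1+t)e^{-\alpha t}$ if $\alpha=\theta$.

**Theorem 2.** *Assume only (A1), (C) and (M). Then $P_t$ has a unique invariant probability measure $\nu$, and there is a constant $C$ such that*
$$W_d(\delta_{(x,i)}P_t,\nu)\le C_2e^{-\alpha t}\rho(|x|)+C\,r(t)\tag{9}$$
*for all $(x,i)$ and $t\geq 0$. Assumption (A2) holds automatically, with $\gamma=\alpha$. For every $\alpha,\theta>0$, the order $r(t)$ is optimal under these hypotheses.*

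For finite $S$, Cloez and Hairer [CH, Lemmas 2.2 and 2.8] had already derived a moment bound for some power $V^q$, $0<q\le1$, from contraction on average.

**Proof.** Steps 1 and 2 did not use (A2). The linear growth of the coefficients and the bound $\rho(u)\le\rho(1)(1+u)$ show that $\mu_tV<\infty$ for all $t$, and that
$$M:=C_2\sup_{s\le1,\ i\in S}P_sV(0,i)<\infty.$$
At $x=0$, (5) gives
$$\|g_{t+s}-p_sg_t\|_\infty\le Me^{-\alpha t}\qquad(0\le s\le1).\tag{10}$$
Averaging over $\pi$ gives $W_d(\mu_{t+s},\mu_t)\le Me^{-\alpha t}$ for $s\le1$. Hence $\mu_t$ converges to some $\nu$, with
$$W_d(\mu_t,\nu)\le \frac{Me^{-\alpha t}}{1-e^{-\alpha}}.$$
As in Step 3, $\nu$ is invariant.

For integers $k$, put $t_k=\min\{k,t\}$. Telescoping gives
$$g_t=p_tg_0+\sum_{0\le k<t}p_{t-t_{k+1}}\big(g_{t_{k+1}}-p_{t_{k+1}-k}\,g_k\big).$$
Since $\operatorname{osc}g_0\le1$, (M) and (10) yield
$$\operatorname{osc}g_t\le Ke^{-\theta t}+2KM\sum_{0\le k<t}e^{-\theta(t-k-1)-\alpha k}\le C'r(t).$$
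Now (9) follows from
$$|P_tf(x,i)-\nu f|\le C_2e^{-\alpha t}\rho(|x|)+\operatorname{osc}g_t+W_d(\mu_t,\nu).$$
Uniqueness follows as before. Since $V$ is $1$-Lipschitz, $P_tV(z)\le\nu V+W_d(\delta_zP_t,\nu)$, so (9) implies (A2) with $\gamma=\alpha$.

For optimality, we use a version of the elementary example in [BLMZ]. Let $\Lambda$ flip between $\pm1$ at rate $\theta/2$, let $dX_t=(\Lambda_t-\alpha X_t)\,dt$ on $\mathbb R$, and let $\rho(u)=u$. The hypotheses hold with $\beta\equiv-\alpha$, $\xi\equiv1$ and $K=1$. The function $f(x,i)=x+i/2$ is $1$-Lipschitz, and $\nu f=0$ by symmetry. Therefore
$$W_d(\delta_{(0,1)}P_t,\nu)\ge P_tf(0,1)=\tfrac12e^{-\theta t}+\int_0^te^{-\alpha(t-s)-\theta s}\,ds\ge c\,r(t)$$
for some $c>0$. ∎

## 4. Shao's other ergodicity criteria

Each of these criteria assumes (A1) and implies (C) and (M), after rescaling $\xi$. So each follows from Theorem 2, without (A2).

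Recall that $A$ is a nonsingular M-matrix if $A=sI-N$, where $N$ has nonnegative entries and spectral radius less than $s$. In that case $A^{-1}\mathbf 1=\sum_{k\ge0}s^{-k-1}N^k\mathbf 1$ has positive entries.

**M-matrix and eigenvalue criteria** [S, Theorems 3.3 and 3.4]. Let $S$ be finite and $A=-(Q+\operatorname{diag}\beta)$. If $A$ is a nonsingular M-matrix, take $\xi=A^{-1}\mathbf 1$. If $\Lambda$ is reversible and $A$ is positive definite on $L^2(\pi)$, then $A$ is such a matrix, as one sees by taking $s$ large.

**Averaged criterion** [S, Theorem 3.6]. Let $S$ be finite and $\bar\beta=\sum_i\pi_i\beta_i<0$. For $0<\kappa<1$, concavity shows that $\rho^\kappa$ satisfies (A1) with constants $\kappa\beta_i$. Following a standard device (see [KZY]), solve $Qh=\bar\beta-\beta$ and put $\xi=1+\kappa h$. For small $\kappa$ we have $\xi>0$ and
$$Q\xi+\kappa\beta\xi=\kappa\bar\beta+\kappa^2\beta h<0.$$
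So Theorem 2 applies with $\rho^\kappa$ in place of $\rho$.

**Finite partition criterion** [S, Theorem 4.1]. Here $S$ is countable. Shao's assumption (A3) provides a coupling generator $\tilde Q$ and a bounded $G\ge0$ with $\tilde QG\le-1$ off the diagonal. By Dynkin's formula, the mean meeting time is at most $\|G\|_\infty$. Markov's inequality then gives (8) with $T=2\|G\|_\infty$. So (M) holds, with $\pi$ the unique fixed point of the total variation contraction $p_T$.

The criterion also provides a partition $F_1,\dots,F_m$ of $S$ such that $A=-(Q^F+\operatorname{diag}\beta^F)H$ is a nonsingular M-matrix, where:

- $H_{kl}=\mathbf 1_{k\le l}$ and $\beta^F_k=\sup_{i\in F_k}\beta_i<\infty$;
- $Q^F$ has zero row sums, and $q^F_{kl}$ is the infimum (for $l>k$) or supremum (for $l<k$) of $\sum_{j\in F_l}q_{ij}$ over $i\in F_k$.

The vector $\zeta=HA^{-1}\mathbf 1$ is positive and decreasing. Put $\xi=\zeta_k$ on $F_k$. For $i\in F_k$,
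$$Q\xi(i)+\beta_i\xi_i\le\sum_{l\ne k}q^F_{kl}(\zeta_l-\zeta_k)+\beta_k^F\zeta_k=-1.$$
Since $\xi$ takes finitely many positive values, (C) follows.

## Appendix. The process in Step 1

We show that (4) holds even if the operators in (A1) are not assumed to generate a process.

Let $\phi(x,y)=\rho(|x-y|)$ on $U=\{x\ne y\}$. For a matrix $R$ with $\|R\|\le1$, let $L^{(i)}_R$ be the coupling operator with off-diagonal block $\sigma(x,i)R\,\sigma(y,i)^*$. At each point, $\tilde L^{(i)}$ has this form. Indeed, by nonnegative definiteness its off-diagonal block $c$ satisfies
$$|u^*cv|\le|\sigma(x,i)^*u|\,|\sigma(y,i)^*v|.$$
So $u^*cv$ is a bilinear form of norm at most $1$ in the vectors $\sigma(x,i)^*u$ and $\sigma(y,i)^*v$.

Fix $\varepsilon>0$. The quantity $L_R^{(i)}\phi(x,y)$ is affine in $R$ and continuous in $(R,x,y)$. Hence each point of $U$ has a neighbourhood on which
$$L_R^{(i)}\phi<(\beta_i+\varepsilon)\phi$$
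for one constant $R$ with $\|R\|<1$. A partition of unity gives a smooth $R_i(x,y)$, with $\|R_i(x,y)\|<1$, for which this inequality holds on all of $U$.

Take a further independent Brownian motion $B'$. Drive $X$ by $B$, and drive $Y$ by
$$d\hat B=R^*dB+(I-R^*R)^{1/2}dB',\qquad R=R_{\Lambda_t}(X_t,Y_t).$$
In each regime, the joint equation has coefficients that are locally Lipschitz on $U$ and of linear growth. So it has a solution until $X$ and $Y$ meet. Afterwards put $d\hat B=dB$ and $Y=X$.

By Lévy's characterization, $\hat B$ is a Brownian motion conditionally on $\Lambda$. Thus $(Y,\Lambda)$ has semigroup $P_t$. Step 1 now gives (4) with $\alpha-\varepsilon$ in place of $\alpha$. Let $\varepsilon\to0$. ∎
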